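\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Structure Theorem for Sets of Lengths}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\LL}{\mathsf{L}}

\begin{document}

\title[A short proof of the refined structure theorem]{A short proof of the refined structure theorem \\ for sets of length in numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moskowitz and O'Neill described the length set of each large element $n$ of a numerical semigroup $\langle n_1, \ldots, n_k \rangle$ in terms of the gaps of two auxiliary semigroups.  Their proof starts from the classical structure theorem for sets of length.  We give a short, self-contained proof based on the pigeonhole principle and two linear identities.  It yields the full statement, including the bound $n \ge n_k^2 - n_1^2$, and it has the classical structure theorem for numerical semigroups as a consequence.
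\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Fix relatively prime positive integers $n_1 < \cdots < n_k$ with $k \ge 2$, and let
\[
S = \langle n_1, \ldots, n_k \rangle = n_1\ZZ_{\ge 0} + \cdots + n_k\ZZ_{\ge 0}
\]
be the \emph{numerical semigroup} they generate.  Generating sets need not be minimal, and the word ``generator'' always refers to the given list.  A \emph{factorization} of $n \in S$ is a way of writing $n$ as a sum of generators, with repetition allowed, and its \emph{length} is the number of terms.  The lengths that occur form the \emph{length set} $\LL(n)$, whose largest and smallest elements are denoted $\M(n)$ and $\m(n)$.

In many monoids, length sets are known to be arithmetic progressions up to bounded irregularities; see~\cite{geroldinger,nonuniq}.  For numerical semigroups, this classical result takes the following form.

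\begin{mainthm}
There are integers $d$, $t$ and $t'$, depending only on the generators of $S$, such that each large enough $n \in S$ satisfies
\[
\LL(n) = \{\m(n), \m(n) + d, \ldots, \M(n)\} \setminus \big( (\m(n) + dA') \cup (\M(n) - dA) \big)
\]
for some sets of integers $A \subseteq [1,t]$ and $A' \subseteq [1,t']$.
\end{mainthm}

Moskowitz and O'Neill~\cite[Theorem~4.2]{mo} refined this statement by reading $A$ and $A'$ off the gaps of
\[
S_\M = \langle n_2 - n_1, \ldots, n_k - n_1 \rangle
\qquad \text{and} \qquad
S_\m = \langle n_k - n_{k-1}, \ldots, n_k - n_1 \rangle.
\]
They control the middle of $\LL(n)$ by quoting the classical theorem and a result of~\cite{delta}, and they locate the lengths near each end using a sequence of generalized Ap\'ery sets.  A second argument, which invokes the first, gives the range $n \ge n_k^2 - n_1^2$ \cite[Theorem~4.7]{mo}.

The purpose of this paper is to prove both results directly (Theorems~\ref{t:structure} and~\ref{t:bound}).  The middle and the ends of $\LL(n)$ are handled together by a single test:\ if $n \ge n_k^2 - n_1^2$, then
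\begin{equation}\label{eq:test}
\ell \in \LL(n)
\quad \Longleftrightarrow \quad
n - \ell n_1 \in S_\M \ \text{ and } \ \ell n_k - n \in S_\m.
\end{equation}
A small case shows how the proof of this test goes.

\begin{example}\label{e:main}
Take $S = \langle 4, 7, 9 \rangle$ and $n = 68$, so $S_\M = \langle 3, 5 \rangle$ and $S_\m = \langle 2, 5 \rangle$.  The candidate lengths are listed below.
\[
\begin{array}{c|cccccccccc}
\ell & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16 & 17 \\
\hline
68 - 4\ell & \mathbf{36} & \mathbf{32} & \mathbf{28} & 24 & 20 & 16 & 12 & 8 & 4 & 0 \\
9\ell - 68 & 4 & 13 & 22 & \mathbf{31} & \mathbf{40} & \mathbf{49} & \mathbf{58} & \mathbf{67} & \mathbf{76} & \mathbf{85}
\end{array}
\]
With weights $9$ and $4$, the two entries under each $\ell$ have the same average, $340/13$.  Hence one of them, shown in bold, is at least $(9 - 4)^2 = 25$.  The pigeonhole principle will then show that $\ell$ is a length as soon as the other entry lies in its semigroup.  The only failure is $4 \notin S_\M$, so $\LL(68) = \{8, 9, \ldots, 15, 17\}$.
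\end{example}

Several ingredients come from earlier work.  The passage from factorizations in $S$ to factorizations in $S_\M$ and $S_\m$ is from~\cite{mo}, as is the separate treatment of long and short factorizations.  The proof of \cite[Theorem~4.7]{mo} in effect obtains~\eqref{eq:test}, though only with the help of the main theorem there.  The test is also a form of Nathanson's theorem~\cite{nathanson} on the $\ell$-fold sumset of $\{n_1, \ldots, n_k\}$, with $n$ fixed and $\ell$ varying; see~\cite{gw,lev} for sharp thresholds in that setting.  Lemma~\ref{l:pigeon} and Proposition~\ref{p:test}(b) adapt the sumset argument of Granville and Shakan~\cite[Section~3.2]{gs}, and the same use of the pigeonhole principle appears in the study of $\M(n)$ and $\m(n)$ in~\cite{elast}.  Lemma~\ref{l:schur} is a form of Schur's bound on the Frobenius number~\cite{brauer}.  The contribution here is to prove the test first, with its threshold supplied by one identity, to deduce the whole theorem from that argument, and to determine $\M(n)$ and $\m(n)$ all the way down to the threshold.  None of the works cited is used in the proofs.

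Section~\ref{sec:pigeon} contains the pigeonhole argument.  In Section~\ref{sec:test} we prove~\eqref{eq:test} and find $\M(n)$ and $\m(n)$ for large $n$.  The refined structure theorem is deduced in Section~\ref{sec:structure}, followed by the explicit bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application of the pigeonhole principle}
\label{sec:pigeon}

The two lemmas of this section are standard.  Each will be applied to both $S_\M$ and $S_\m$, whose generators may have a common factor.

\begin{notation}\label{n:T}
In this section, $T \subseteq \ZZ_{\ge 0}$ is generated by finitely many positive integers, with least element $g$, greatest element $w$, and greatest common divisor $d$.
\end{notation}

\begin{lemma}\label{l:pigeon}
Let $a$ be a generator of $T$.  Each $x \in T$ can be written as
\[
x = qa + x_1 + \cdots + x_s,
\]
where $q \in \ZZ_{\ge 0}$, the $x_j$ are generators, and $0 \le s < a/d$.  In particular, $x$ is a sum of fewer than $x/w + w$ generators.
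\end{lemma}

\begin{proof}
Choose an expression of the displayed form with $s$ as small as possible.  The $s + 1$ partial sums $0, x_1, x_1 + x_2, \ldots, x_1 + \cdots + x_s$ are distinct modulo $a$, since otherwise a block of consecutive terms could be absorbed into $qa$.  They are all multiples of $d$, so $s + 1 \le a/d$.  For the last claim take $a = w$, so that $q \le x/w$ and $s < w$.
\end{proof}

The next lemma is for the explicit bound and plays no part in the proof of Theorem~\ref{t:structure}.

\begin{lemma}\label{l:schur}
Every multiple $x$ of $d$ with $x \ge (g - d)w$ lies in $T$.
\end{lemma}

\begin{proof}
Write $x$ as an integer combination of the generators.  Reducing the coefficients modulo $g$ gives an element of $T$ congruent to $x$ modulo $g$.  By Lemma~\ref{l:pigeon} with $a = g$, it follows that $x$ is congruent modulo $g$ to a sum $y$ of at most $g/d - 1 \le g - d$ generators.  Then $y \le (g - d)w \le x$, so $x \in y + g\ZZ_{\ge 0} \subseteq T$.
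\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A test for factorization lengths}
\label{sec:test}

We now return to $S$.  Proposition~\ref{p:test} contains the test~\eqref{eq:test}, and Corollary~\ref{c:maxmin} identifies the largest and smallest lengths.

\begin{notation}\label{n:S}
From now on, $w = n_k - n_1$ is the largest generator of both $S_\M$ and $S_\m$, and $d = \gcd(S_\M) = \gcd(S_\m)$ is the greatest common divisor of all the differences $n_j - n_{j'}$.  Given $n \in S$ and $\ell \in \ZZ$, put
\[
b(\ell) = n - \ell n_1
\qquad \text{and} \qquad
c(\ell) = \ell n_k - n.
\]
Eliminating $n$, and then $\ell$, gives the identities
\begin{equation}\label{eq:identities}
b(\ell) + c(\ell) = \ell w
\qquad \text{and} \qquad
n_k \, b(\ell) + n_1 \, c(\ell) = nw.
\end{equation}
\end{notation}

\begin{prop}\label{p:test}
Let $n \in S$ and $\ell \in \ZZ$, and write $b = b(\ell)$ and $c = c(\ell)$.
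\begin{enumerate}[(a)]
\item If $\ell \in \LL(n)$, then $b \in S_\M$ and $c \in S_\m$.
\item If $b \in S_\M$ and $c \ge w^2$, or if $c \in S_\m$ and $b \ge w^2$, then $\ell \in \LL(n)$.
\item If $n \ge n_k^2 - n_1^2$, then $\max(b,c) \ge w^2$, and~\eqref{eq:test} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Subtracting $n_1$ from each term of a factorization of $n$ of length $\ell$ expresses $b$ as a sum of $\ell$ terms, each either zero or a generator of $S_\M$, and this step is reversible.  So $\ell \in \LL(n)$ if and only if $b$ is a sum of at most $\ell$ generators of $S_\M$.  Subtracting each term from $n_k$ instead, $\ell \in \LL(n)$ if and only if $c$ is a sum of at most $\ell$ generators of $S_\m$.  This gives~(a).

If $b \in S_\M$ and $c \ge w^2$, then by Lemma~\ref{l:pigeon}, $b$ is a sum of fewer than
\[
\frac{b}{w} + w \le \frac{b + c}{w} = \ell
\]
generators of $S_\M$, so $\ell \in \LL(n)$.  Exchanging $b$ with $c$ and $S_\M$ with $S_\m$ gives the other half of~(b).

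Finally, if $n \ge n_k^2 - n_1^2 = (n_k + n_1)w$, then $n_k b + n_1 c = nw \ge (n_k + n_1)w^2$, so $\max(b,c) \ge w^2$.  Part~(b) then supplies the converse of~(a).
\end{proof}

\begin{defn}\label{d:apery}
For $n \in S$, let $i$ and $i'$ be the remainders of $n$ modulo $n_1$ and $n_k$, respectively.  Set
\[
b_i = \min\big(S_\M \cap (i + n_1\ZZ)\big)
\qquad \text{and} \qquad
c_{i'} = \min\big(S_\m \cap (-i' + n_k\ZZ)\big).
\]
Both sets are nonempty by Proposition~\ref{p:test}(a), and their minima are the numbers $b_{i1}$ and $c_{i'1}$ of~\cite{mo}.  Define the integers
\[
\ell^+ = \frac{n - b_i}{n_1}
\qquad \text{and} \qquad
\ell^- = \frac{n + c_{i'}}{n_k},
\]
so that $b(\ell^+) = b_i$ and $c(\ell^-) = c_{i'}$.
\end{defn}

\begin{cor}\label{c:maxmin}
Every $n \in S$ has $\LL(n) \subseteq [\ell^-, \ell^+]$.  If $n$ is large enough, then
\begin{equation}\label{eq:ends}
\M(n) = \ell^+
\qquad \text{and} \qquad
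\m(n) = \ell^-.
\end{equation}
\end{cor}

\begin{proof}
Each $\ell \in \LL(n)$ has $b(\ell) \ge b_i$ and $c(\ell) \ge c_{i'}$ by Proposition~\ref{p:test}(a), which is the first claim.  As $n$ varies, $b(\ell^+) = b_i$ and $c(\ell^-) = c_{i'}$ take only finitely many values.  By the second identity in~\eqref{eq:identities}, both $c(\ell^+)$ and $b(\ell^-)$ are therefore at least $w^2$ for large $n$, and then $\ell^+, \ell^- \in \LL(n)$ by Proposition~\ref{p:test}(b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The refined structure theorem and an explicit bound}
\label{sec:structure}

The theorem of Moskowitz and O'Neill (Theorem~\ref{t:structure}) is now the test~\eqref{eq:test}, with $\ell$ measured from the two ends of $\LL(n)$.  After proving it, we establish its explicit range (Theorem~\ref{t:bound}).

\begin{notation}\label{n:missing}
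With $b_i$ and $c_{i'}$ as in Definition~\ref{d:apery}, put
\[
A_i = \{r \in \ZZ_{\ge 1} : b_i + rdn_1 \notin S_\M\}
\quad \text{and} \quad
A'_{i'} = \{r' \in \ZZ_{\ge 1} : c_{i'} + r'dn_k \notin S_\m\}.
\]
\end{notation}

\begin{thm}\label{t:structure}
Each large enough $n \in S$ has length set
\[
\LL(n) = \{\m(n), \m(n) + d, \ldots, \M(n)\} \setminus \big( (\m(n) + dA'_{i'}) \cup (\M(n) - dA_i) \big),
\]
where $i$ and $i'$ are the remainders of $n$ modulo $n_1$ and $n_k$.
\end{thm}

\begin{proof}
By Corollary~\ref{c:maxmin}, we may assume that $n \ge n_k^2 - n_1^2$ and that~\eqref{eq:ends} holds.  A common divisor of $d$ and $n_1$ divides every $n_j$, so $\gcd(d, n_1) = 1$.  Hence
\[
P = \{\ell \in \ZZ : d \mid b(\ell)\}
\]
is a single residue class modulo $d$.  It contains $\LL(n)$ by~\eqref{eq:test}, so $\LL(n)$ lies in the progression $\{\m(n), \m(n) + d, \ldots, \M(n)\}$.  A term $\ell = \M(n) - rd = \m(n) + r'd$ of this progression has $r, r' \ge 0$ and
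\[
b(\ell) = b_i + rdn_1,
\qquad
c(\ell) = c_{i'} + r'dn_k.
\]
By~\eqref{eq:test}, it belongs to $\LL(n)$ exactly when $r \notin A_i$ and $r' \notin A'_{i'}$.
\end{proof}

\begin{remark}\label{r:classical}
The sets $A_i$ and $A'_{i'}$ are finite by Lemma~\ref{l:schur}, so Theorem~\ref{t:structure} implies the classical theorem stated in the introduction.  Since $b_0 = c_0 = 0$ and both semigroups are closed under addition, we have $A_i \subseteq A_0$ and $A'_{i'} \subseteq A'_0$.  Thus, as in \cite[Proposition~4.4]{mo}, one may take $t = \max A_0$ and $t' = \max A'_0$, where $\max \varnothing = 0$.
\end{remark}

\begin{thm}\label{t:bound}
The equalities~\eqref{eq:ends} and the conclusion of Theorem~\ref{t:structure} are valid for every $n \in S$ with $n \ge n_k^2 - n_1^2$.
\end{thm}

\begin{proof}
In view of the proof of Theorem~\ref{t:structure} and the first claim of Corollary~\ref{c:maxmin}, we need only show $\ell^+, \ell^- \in \LL(n)$.  Since $d$ divides $b(\ell) + c(\ell) = \ell w$, the residue class $P$ is also the set of $\ell$ with $d \mid c(\ell)$.  So $P$ contains $\ell^+$ and $\ell^-$, as well as $\LL(n)$.

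By Lemma~\ref{l:schur}, a multiple of $d$ outside $S_\M$ is less than $G$, and one outside $S_\m$ is less than $H$, where
\[
G = (n_2 - n_1 - d)w \ge 0
\qquad \text{and} \qquad
H = (n_k - n_{k-1} - d)w \ge 0.
\]
Moreover $G + H + dw \le w^2$.  Indeed, if $k = 2$ then $G = H = 0$ and $d = w$, and if $k \ge 3$ then $(n_2 - n_1) + (n_k - n_{k-1}) \le w$.

Suppose $\ell^+ \notin \LL(n)$, and write $b = b(\ell^+) = b_i$ and $c = c(\ell^+)$.  Then $c \notin S_\m$ by~\eqref{eq:test}, and $b - dn_1 \notin S_\M$ by the minimality of $b_i$.  Also $\ell^+ \ge \M(n) + d$, so $c \ge c(\M(n)) + dn_k \ge dn_k$.  Therefore
\[
dn_k \le c < H
\qquad \text{and} \qquad
b < G + dn_1 < G + H.
\]

Suppose instead $\ell^- \notin \LL(n)$, and write $b = b(\ell^-)$ and $c = c(\ell^-) = c_{i'}$.  For the same reasons, $b \notin S_\M$ and $c - dn_k \notin S_\m$, while $\ell^- \le \m(n) - d$ gives $b \ge dn_1$.  Therefore
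\[
dn_1 \le b < G
\qquad \text{and} \qquad
c < H + dn_k = H + dn_1 + dw < G + H + dw.
\]

In either case $\max(b,c) < w^2$, contrary to Proposition~\ref{p:test}(c).
\end{proof}

\begin{remark}\label{r:sharp}
For the equalities~\eqref{eq:ends}, the bound $n_k^2 - n_1^2$ cannot be lowered by a constant factor.  Given $w \ge 5$, take $n_1 = w^2 - 4w + 1$ and $S = \langle n_1, n_1 + 1, n_1 + w \rangle$.  Then $S_\M = \ZZ_{\ge 0}$, and $n_3 = w^2 - 3w + 1$ is the largest gap of $S_\m = \langle w - 1, w \rangle$.  For $n = (2w - 8)n_3$ and $\ell = 2w - 7$, we find $b(\ell) = n_1 - 2$ and $c(\ell) = n_3$.  So $\ell^+ = \ell \notin \LL(n)$, although $n/(n_3^2 - n_1^2) \to 1$ as $w \to \infty$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
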